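\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Gq}{G_{\Omega_q}}
\newcommand{\An}{\cA_{\Omega_n}}
\newcommand{\Ap}{\cA_{\Omega_p}}
\newcommand{\Kn}{\cK_{\Omega_n}}
\newcommand{\Kp}{\cK_{\Omega_p}}
\newcommand{\Rn}{\cR_{\Omega_n}}
\newcommand{\Lp}{\cL_{\Omega_p}}
\newcommand{\Cp}{\cC_{\Omega_p}}
\DeclareMathOperator{\Div}{div}

\begin{document}

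\title[Shifts along flows and unimodular moduli]
{Shifts along flows and the moduli of singularities in unimodular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domitrz and Rieger described how the orbit of a map-germ under one of Mather's
groups splits when a volume form has to be preserved, and showed that weakly
quasihomogeneous germs acquire no moduli. We give a short proof of these
results. The required symmetry of the germ is obtained by following one
autonomous flow for a time that depends on the point. This time solves one
scalar equation, and in the weakly quasihomogeneous case it is given by a
closed formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:(\bK^n,0)\to(\bK^p,0)$ be a smooth map-germ, $\bK=\bC$ or $\bR$, and
let $G$ be one of Mather's groups $\cA$, $\cK$, $\cR$, $\cL$, $\cC$. A volume
form $\Omega_q$ on the source ($q=n$) or on the target ($q=p$) singles out a
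subgroup $\Gq$ of $G$, and $G\cdot f$ splits into $\Gq$-orbits. The main
results of Domitrz and Rieger \cite{DR} on this splitting are the following.

(1) \emph{The moduli theorem} \cite[Theorem 3.4]{DR}. If $G_f$ is the
stabilizer of $f$, then
\[
\cM(\Gq,f):=\frac{LG\cdot f}{L\Gq\cdot f}\cong\frac{C_r}{\Div(LG_f)},
\]
where $C_r$ is the ring of function-germs in which the divergence takes its
values. The dimension of this space is the number of $\Gq$-moduli of $f$, and
also the number of moduli of volume forms under $G_f$. For $\An$ this holds in
the formal category, and otherwise the dimension is a lower bound.

(2) \emph{The vanishing theorem} \cite[Proposition 3.8, Theorem 3.9]{DR}. If
$f$ is weakly quasihomogeneous (w.q.h.), then $\cM(\Gq,f)=0$. Moreover, up to
orientation, all volume forms are isotopic under $G_f$ and
$\Gq\cdot f=G\cdot f$.

We prove both theorems, in the holomorphic, real-analytic and $C^\infty$
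categories and without any finiteness assumption on $f$. The method is best
seen for $\Kn$. Suppose that $f$ has integer weights $w_i\ge0$, with sum
$W>0$, and weighted degrees $\delta_j$. For a unit $h$ (positive over $\bR$)
put
\[
v(x)=W\int_0^1t^{W-1}h(t^{w_1}x_1,\dots,t^{w_n}x_n)\,dt .
\]
The diffeomorphism $x\mapsto(v^{w_1/W}x_1,\dots,v^{w_n/W}x_n)$ multiplies
$f_j$ by the unit $v^{\delta_j/W}$, and its Jacobian is
$v+W^{-1}\sum w_ix_i\,\partial v/\partial x_i=h$. So it preserves the ideal of
$f$ and pulls $dx$ back to $h\,dx$, which is what (2) asks for. This map follows
the Euler flow for the time $W^{-1}\log v(x)$. The same construction works for
the other groups, and with an arbitrary flow in $G_f$ it gives the isotopies
needed for (1).

The paper is arranged as follows.

\S1. \emph{Earlier related works}: the existing proof, and the origin of the
ideas used here.

\S2. \emph{Shifts and isotopic volume forms}: the Jacobian of a shift
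(Lemma \ref{shift}) and the criterion for isotopy (Theorem \ref{isotopy}).

\S3. \emph{The moduli space $\cM(\Gq,f)$}: the moduli theorem
(Proposition \ref{iso} and Theorem \ref{moduli}) and the vanishing theorem
(Theorem \ref{vanishing}). The latter does not depend on Theorems
\ref{isotopy} and \ref{moduli}.

\S4. \emph{Stable and simple germs}: applications, and an example showing that
the application to stable germs needs a restriction not stated in \cite{DR}.

\section{Earlier related works}

\subsection{Results on volume forms}
For functions the subject starts with the isochore Morse lemma of Vey \cite{Ve}
and its generalization by Fran\c{c}oise \cite{Fr}. Isolated hypersurface
singularities were treated by Varchenko \cite{Va}, and a converse to his
theorem is due to Kourliouros \cite{Ko}.

The proof of (2) in \cite{DR} has four parts: Moser's homotopy method
\cite{Mo} (Theorem 2.6 there), a Poincar\'e lemma for Euler fields
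(Proposition 2.13), a calculation with monomial vector fields for each of three
groups (Proposition 3.8), and a separate isotopy argument for $\Kp$. The first
two parts are used unchanged by Domitrz, Izumiya and Teramoto \cite{DIT} for
families of symmetric matrices, and we know of no later simplification. Below,
the four parts are replaced by the chain rule and one integral.

\subsection{Sources of the method}
Shifts along a flow by a variable time, and the formula for their Jacobian, are
taken from Maksymenko \cite{Ma}. The integral defining $v$ is the usual one
from the Poincar\'e lemma. It occurs in \cite[Proposition 2.13]{DR}, where it
provides the input for Moser's equation. A radial rescaling whose factor is a
function of $f$ is also a familiar step in proofs of the isochore Morse lemma
(cf.\ \cite{Fr}). What we add is that a single shift, with an explicit equation
for its time, already gives the whole isotopy.

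Proposition \ref{iso} and the ``only if'' half of Theorem \ref{isotopy} are
condensed forms of arguments in \cite{DR}. The versality argument for $\Kp$ is
the standard one of Martinet \cite{Mar}. No result of \cite{DR} is assumed.

\section{Shifts and isotopic volume forms}

Smooth means holomorphic over $\bC$, and $C^\infty$ or analytic over $\bR$.
The ring of smooth function-germs on $(\bK^r,0)$ is denoted by $C_r$.

An element of $G$ is a diffeomorphism-germ $g(x,y)=(\phi(x),\psi(x,y))$ of
$(\bK^n\times\bK^p,0)$, and it acts on $f$ by moving its graph. For $\cA$ we
have $\psi=\psi(y)$. For $\cK$ we have $\psi=N(x)y$ with $N$ an invertible
matrix (for Mather's nonlinear version see Remark \ref{nonlinear}). The
subgroups $\cL\subset\cA$ and $\cC\subset\cK$ are given by $\phi=x$, and $\cR$
is given by $\psi=y$. Accordingly $LG$ consists of vector fields $\xi=(a,b)$
vanishing at $0$, with $a=a(x)$ and $b=b(y)$ or $b=B(x)y$. Those tangent to the
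graph form $LG_f$, which is the kernel of the surjection
\[
\gamma_f:LG\to LG\cdot f,\qquad \gamma_f(a,b)=df(a)-b(x,f(x)).
\]

Put $z=x$ if $q=n$ and $z=y$ if $q=p$, with coordinates chosen so that
$\Omega_q=dz$. Let $J(g)$ be the Jacobian determinant, with respect to $z$, of
the $z$-component of $g$. Then $\Gq=\{g:J(g)=1\}$. Over $\bR$ we also put
$G^+=\{g:J(g)>0\}$. The $z$-component of $\xi$ is denoted by $X$, and
$\Div\xi=\sum\partial X_i/\partial z_i$. There are seven groups, namely
\begin{equation}\label{five}
\Rn,\quad\Kn,\quad\Lp,\quad\Ap,\quad\Cp
\end{equation}
together with $\Kp$ and $\An$. Both $J(g)$ and $\Div\xi$ lie in $C_r$, where
$r=n$ for $\Cp$ and $\Kp$, and $r=q$ otherwise. We set
\[
D=\Div(LG_f)\subset C_r .
\]

A \emph{density} is a unit $h\in C_r$. It stands for the volume form $h\,dz$,
which for $\Cp$ and $\Kp$ depends on the parameter $x$. The group and its Lie
algebra act by
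\[
g^*h=(h\circ g)\,J(g),\qquad \xi\cdot h=\xi h+h\Div\xi .
\]
Densities $h_0$ and $h_1$ are \emph{$G_f$-isotopic} if $g_1^*h_0=h_1$ for some
smooth family $g_t\in G_f$, $0\le t\le1$, with $g_0=\mathrm{id}$. Except for
$\Kp$, only the $z$-component of $g$ enters here, so this is isotopy under the
group called $G_f^q$ in \cite{DR}.

Except for $\An$, the space $LG_f$ is a $C_r$-module. The product $u\xi$ is
$((u\circ f)a,ub)$ for $\Lp$ and $\Ap$, and $(ua,ub)$ otherwise, and we have
$\Div(u\xi)=Xu+u\Div\xi$. For the groups \eqref{five} we have $\xi u=Xu$, hence
\begin{equation}\label{lie}
\xi\cdot u=\Div(u\xi).
\end{equation}

Let $\xi\in LG_f$ have the flow $g_s=(\phi_s,\psi_s)$. Since $\xi(0)=0$, the
flow exists on a neighbourhood of $0$ for all $s$ in any given bounded subset
of $\bK$. For $\Gq\ne\An$ and $\tau\in C_r$ define the \emph{shift}
\[
g_{[\tau]}(x,y)=
\begin{cases}
\bigl(\phi_{\tau(f(x))}(x),\ \psi_{\tau(y)}(y)\bigr)
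   &\text{for }\Lp\text{ and }\Ap,\\[2pt]
\bigl(\phi_{\tau(x)}(x),\ \psi_{\tau(x)}(x,y)\bigr)&\text{otherwise.}
\end{cases}
\]

\begin{lem}\label{shift}
The shift $g_{[\tau]}$ lies in $G_f$, and for every density $h$
\[
g_{[\tau]}^*h=(1+X\tau)\,(g_s^*h)\big|_{s=\tau}.
\]
This density is $G_f$-isotopic to $h$, by the family $g_{[t\tau]}$.
\end{lem}

\begin{proof}
The flow fixes $0$, so $g_{[\tau]}$ has the same linear part as $g_{\tau(0)}$
and therefore lies in $G$. The identity $f(\phi_s(x))=\psi_s(x,f(x))$ holds for
all $s$, so any function of $x$ may be substituted for $s$. Hence
$g_{[\tau]}\in G_f$.

For $\Cp$ and $\Kp$ the function $\tau$ does not depend on $z$, and the formula
is immediate. In the other cases the $z$-component $\chi_s$ of $g_s$ is the
flow of $X$, so that $\partial_s\chi_s=d\chi_s(X)$. By the chain rule the
differential of $z\mapsto\chi_{\tau(z)}(z)$ is
$d\chi_s|_{s=\tau}\circ(I+X\otimes d\tau)$, and
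$\det(I+X\otimes d\tau)=1+X\tau$.
\end{proof}

\begin{thm}\label{isotopy}
Let $\Gq$ be one of the groups \eqref{five}, and let $h_0,h_1$ be densities, of
the same sign if $\bK=\bR$. They are $G_f$-isotopic if and only if
$h_1-h_0\in D$.
\end{thm}

\begin{proof}
Let $h_1-h_0=\Div\xi$, where $\xi\in LG_f$ has the flow $g_s$. Put
\[
H_s=g_s^*h_0,\qquad F_s=\int_0^sH_\sigma\,d\sigma .
\]
By \eqref{lie} we have $\partial_sH_s=\Div(H_s\xi)$, hence
$\Div(F_s\xi)=H_s-h_0$. Substituting a function $\tau\in C_r$ for $s$, and
using the chain rule and Lemma \ref{shift}, we get
\[
\Div(F_\tau\xi)=H_\tau-h_0+H_\tau\,X\tau=g_{[\tau]}^*h_0-h_0 .
\]
So it is enough to solve the scalar equation $F_\tau=1$. At the origin
$H_s=h_0(0)e^{\kappa s}$, where $\kappa=\Div\xi(0)=h_1(0)-h_0(0)$. Thus $F_s=1$
there for $s=\kappa^{-1}\log(h_1(0)/h_0(0))$, or for $s=1/h_0(0)$ if
$\kappa=0$. As $\partial_sF_s=H_s\ne0$, the implicit function theorem gives
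$\tau$.

Conversely, let $g_t$ be an isotopy. Put $h_t=g_t^*h_0$ and
$\eta_t=\partial_\varepsilon(g_t^{-1}g_{t+\varepsilon})|_{\varepsilon=0}\in
LG_f$. Then $\partial_th_t=\eta_t\cdot h_t=\Div(h_t\eta_t)$, so
$h_1-h_0=\Div\int_0^1h_t\eta_t\,dt$. The integral lies in $LG_f$, because
$\gamma_f$ commutes with integration over $t$.
\end{proof}

Over $\bC$ any branch of the logarithm will do. In particular, no extra
argument is needed when the segment from $h_0$ to $h_1$, which Moser's method
uses, contains a degenerate form.

\section{The moduli space $\cM(\Gq,f)$}

\begin{prop}\label{iso}
For all seven groups $\cM(\Gq,f)\cong C_r/D$. Moreover, $g\cdot f\mapsto J(g)$
induces a bijection between the $\Gq$-orbits in $G\cdot f$ and the $G_f$-orbits
of densities.
\end{prop}

\begin{proof}
The map $J$ is onto the densities. To obtain $h$, take
$N=\mathrm{diag}(h,1,\dots,1)$ for $\Cp$ and $\Kp$, and otherwise replace $z_1$
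by $\int_0^{z_1}h\,dz_1$. Likewise $\Div:LG\to C_r$ is onto. Since $\gamma_f$
and $\Div$ have the kernels $LG_f$ and $L\Gq$, both quotients in the first
statement are isomorphic to $LG/(LG_f+L\Gq)$.

The germs $g\cdot f$ and $g'\cdot f$ are $\Gq$-equivalent if and only if
$g'kg^{-1}\in\Gq$ for some $k\in G_f$. This condition says that
$k^*J(g')=J(g)$.
\end{proof}

These constructions depend smoothly on parameters. So the moduli of $f$ inside
$G\cdot f$ and the moduli of densities under $G_f$ are the same thing, and we
count the latter.

For the groups \eqref{five} the \emph{number of moduli} is, as in
\cite[Corollary 2.11]{DR}, the dimension of the space of isotopy classes. For
$\An$ there is no $C_n$-module structure. For $\Kp$ the stabilizer moves the
parameter $x$, so \eqref{lie} fails. For these two groups we therefore count
moduli near the given form, in the usual way. A family of densities
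$\rho_\lambda$, $\lambda\in(\bK^m,0)$, with $\rho_0=1$ is \emph{versal} if
every smooth family $h_t$, $t\in(\bK,0)$, with $h_0=1$ can be written as
$g_t^*\rho_{\lambda(t)}$. Here $g_t\in G_f$ and $\lambda(t)$ are smooth,
$g_0=\mathrm{id}$ and $\lambda(0)=0$. The number of moduli is the least such
$m$, or $\infty$ if there is none. In the formal category all germs, including
their dependence on $t$, are formal power series.

\begin{thm}\label{moduli}
Let $\nu=\dim\cM(\Gq,f)\le\infty$. For $\Gq\ne\An$ the number of moduli is
$\nu$. For $\An$ it is at least $\nu$, with equality in the formal category.
\end{thm}

\begin{proof}
For the groups \eqref{five}, Theorem \ref{isotopy} identifies the isotopy
classes of densities (of positive ones, over $\bR$) with their images in
$C_r/D$. These fill the whole space if $D$ contains a unit. Otherwise they fill
the subset $h(0)\ne0$ (over $\bR$, $h(0)>0$). In both cases the dimension is
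$\nu$.

Now consider $\Kp$ and $\An$. If $\rho_\lambda$ is versal, differentiate
$1+tu=g_t^*\rho_{\lambda(t)}$ at $t=0$. This shows that any $u\in C_n$ is,
modulo $D$, a linear combination of the
$\partial\rho/\partial\lambda_i|_{\lambda=0}$. Hence $m\ge\nu$. For the
opposite inequality let $\nu<\infty$, let $e_1,\dots,e_\nu$ represent a basis
of $C_n/D$, and put $\rho_\lambda=1+\sum\lambda_ie_i$. We show that this family
is versal.

\emph{The group $\An$, formally.} Suppose that $h_t\equiv\rho_{\lambda(t)}+t^ju$
modulo $t^{j+1}$, where $j\ge1$, and write $u=\Div\xi+\sum\mu_ie_i$ with
$\xi\in LG_f$. Pull $h_t$ back by $\exp(-t^j\xi)$ and add $t^j\mu$ to
$\lambda(t)$. The error is then divisible by $t^{j+1}$, and the iteration
converges $t$-adically.

\emph{The group $\Kp$.} We use the Weierstrass--Malgrange preparation theorem
\cite{Mal} in the following form. If $I$ is an ideal of smooth germs in $x$ and
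some parameters, and the $e_i$ span $C_n$ modulo the restriction of $I$ to the
parameter value $0$, then modulo $I$ every germ is a combination of the $e_i$
with coefficients depending only on the parameters.

Here $D$ is an ideal of finite codimension. It therefore contains a power of
the maximal ideal and has finitely many generators $\Div\xi_j$, with
$\xi_j\in LG_f$. Put $H=h_t+\sum\lambda_ie_i$. The germs $\xi_j\cdot H$
restrict to $\Div\xi_j$ at $(t,\lambda)=0$, so
\[
\partial_tH=\sum_i\mu_i(t,\lambda)\,e_i+\sum_ju_j(x,t,\lambda)\,(\xi_j\cdot H).
\]
In other words $VH=\eta\cdot H$, where
$V=\partial_t-\sum\mu_i\partial_{\lambda_i}$ and $\eta=\sum u_j\xi_j\in LG_f$.
Along a trajectory of $V$ the flow of $-\eta$ stays in $G_f$ and pulls $H$ back
to its initial value. The trajectory ending at $(t,0)$ starts at some point
$(0,\lambda(t))$, and the values of $H$ at these two points are $h_t$ and
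$\rho_{\lambda(t)}$. All of this depends smoothly on $t$, which proves
versality.
\end{proof}

We turn to the vanishing theorem. A germ has \emph{type}
$(w,\delta)\in\bZ^n\times\bZ^p$ if the Euler field
\[
\epsilon=\Bigl(\sum w_ix_i\,\partial_{x_i},\ \sum\delta_jy_j\,\partial_{y_j}\Bigr)
\]
is tangent to its graph. Let $E=\sum c_iz_i\,\partial_{z_i}$ be the
$z$-component of $\epsilon$, so that $c=w$ or $c=\delta$, and put $W=\sum c_i$.

\begin{defn}\label{wqh}
Let $\Gq\ne\An$. We call $f$ \emph{w.q.h.\ for $\Gq$} if it is $G$-equivalent
to a germ of some type $(w,\delta)$ satisfying the following conditions.
\begin{itemize}
\item $\epsilon\in LG$; that is, $w=0$ for $\cL$ and $\cC$, and $\delta=0$ for
$\cR$.
\item $W\ne0$.
\item Unless $\Gq$ is $\Cp$ or $\Kp$, all $c_i\ge0$.
\end{itemize}
\end{defn}

For $\Ap$, $\Kn$ and $\Kp$ these are the conditions of
\cite[Definition 3.6]{DR}. The ``trivially w.q.h.'' germs of that paper are
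also covered. If $q=p$ and $f_p=0$, take $w=0$ and $\delta=(0,\dots,0,1)$. If
$df(0)\ne0$, then $f$ is $\cK$-equivalent to a germ
$(x_1,\tilde f(x_2,\dots,x_n))$, and for $\Kn$ and $\Kp$ we give $x_1$ and
$y_1$ weight $1$ and the other variables weight $0$. (The wording of
\cite[Remark 3.7]{DR} also admits positive rank for $\Rn$. That case has to be
excluded, since $f=\mathrm{id}$ has trivial stabilizer in $\cR$.)

\begin{thm}\label{vanishing}
If $f$ is w.q.h.\ for $\Gq$, then:

(i) $\cM(\Gq,f)=0$;

(ii) any two densities, of the same sign if $\bK=\bR$, are $G_f$-isotopic;

(iii) $\Gq\cdot f=G\cdot f$ over $\bC$, and $\Gq\cdot f=G^+\cdot f$ over $\bR$.
\end{thm}

\begin{proof}
Assume first that $f$ itself has type $(w,\delta)$. For any $h\in C_r$ there is
a $v\in C_r$ with
\begin{equation}\label{euler}
v+W^{-1}Ev=h,\qquad v(0)=h(0).
\end{equation}
For $\Cp$ and $\Kp$ take $v=h$. Otherwise take
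\begin{equation}\label{v}
v(z)=W\int_0^1t^{W-1}h(t^{c_1}z_1,\dots,t^{c_q}z_q)\,dt .
\end{equation}
This is smooth, since the $c_i$ and $W-1$ are non-negative integers, and
\[
v+W^{-1}Ev=\int_0^1\partial_t\bigl(t^Wh(t^{c_1}z_1,\dots,t^{c_q}z_q)\bigr)\,dt=h .
\]
Equation \eqref{euler} says that $h=\Div(v\epsilon/W)$. So $D=C_r$, which is
(i).

Now let $h$ be a density, positive if $\bK=\bR$, and put $\tau=W^{-1}\log v$.
The flow $g_s$ of $\epsilon$ has $J(g_s)=e^{Ws}$, so Lemma \ref{shift} gives
\[
g_{[\tau]}^*1=(1+E\tau)\,e^{W\tau}=v+W^{-1}Ev=h .
\]
Thus $h$ is isotopic to $1$, and $-h$ to $-1$. This is (ii).

In general $f=g\cdot f_0$, where $f_0$ has type $(w,\delta)$. By what we have
just proved, some $k\in G_{f_0}$ has $J(k)=\pm J(g)$. Replacing $g$ by
$gk^{-1}$ we may assume that $J(g)=\pm1$. Conjugation by $g$ then carries
$G_{f_0}$ to $G_f$ and respects divergences, so (i) and (ii) pass from $f_0$ to
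$f$. Finally, (iii) follows from (ii) and Proposition \ref{iso}.
\end{proof}

\begin{rem}\label{nonlinear}
In Mather's version of $\cC$ and $\cK$ one allows any $\psi$ with
$\psi(x,0)=0$. Theorem \ref{vanishing} holds for this version too. Indeed,
$\psi(x,f(x))=N(x)f(x)$ with $N=\int_0^1\partial_y\psi(x,tf(x))\,dt$, and the
same formula turns a divergence-free $b$ into a trace-free matrix. So both
versions have the same $G$-orbits, $G^+$-orbits and spaces $\cM(\Gq,f)$, which
gives (i) and (iii).

For (ii), consider any form $h(y)\,dy$ on the target, with $h>0$ over $\bR$.
Formula \eqref{v} with $c=(1,\dots,1)$ gives a function $\tau(y)$ such that
$y\mapsto e^{\tau(y)}y$ has Jacobian $h$. The maps
$(x,y)\mapsto(x,e^{t(\tau(y)-\tau(f(x)))}y)$ fix the graph of $f$, and for
$t=1$ they pull $e^{p\tau(f(x))}dy$ back to $h(y)\,dy$. So $h(y)\,dy$ is
isotopic to a density in our sense, and (ii) applies.
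\end{rem}

\section{Stable and simple germs}

Theorem \ref{vanishing} applies to every germ with a normal form that is
quasihomogeneous for positive weights. As in \cite[Remark 3.10]{DR}, the known
classifications then show that $\cK$-simple germs have no moduli for $\Kn$ and
$\Kp$, and that $\cA$-stable germs in the nice dimensions \cite{MaVI} have none
for $\Ap$. For $\An$ the situation is different.

\begin{ex}[{\cite[\S7]{DR}}]
Let $f=(x_1,x_2^2)$. If $(a,b)\in L\cA_f$, then $a_1$ is even and $a_2$ is odd
in $x_2$. So $D$ consists of functions even in $x_2$, and the fold has
infinitely many $\An$-moduli.
\end{ex}

In \cite{DR} the vanishing of $\cM(\Ap,f)$ is asserted for all stable germs, on
the ground that they are quasihomogeneous. Outside the nice dimensions this can
fail, as the next example shows. (For the relation between quasihomogeneity and
liftable vector fields see also \cite{BO}.)

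\begin{ex}
Let $P_0=x_1^2x_2^2+x_1^5+x_2^5$, and let $1,e_1,\dots,e_9$, with $e_i(0)=0$,
represent a basis of $T=C_2/\langle P_0,\nabla P_0\rangle$. Put
$P=P_0+\sum u_ie_i$. By Mather's construction \cite{MaIV} the germ
$f=(P,u):(\bC^{11},0)\to(\bC^{10},0)$ is stable. We claim that
$\cM(\Ap,f)\ne0$.

Let $(a,b)\in L\cA_f$, where $b=(b_0,\dots,b_9)$, and let $a'$ be the
$x$-component of $a$. Then
\[
a'P=b_0(P,u)-\sum_{i\ge1}e_i\,b_i(P,u).
\]
At $u=0$ this reads $\alpha P_0=\beta P_0$, with $\alpha=a'|_{u=0}$ and
$\beta=\bigl(b_0(P_0,0)-\sum e_ib_i(P_0,0)\bigr)/P_0$. In particular
$\beta-\alpha$ acts on $T$. Put $\varepsilon_0=1$ and $\varepsilon_i=-e_i$. In
$T$ we have
\[
(\beta-\alpha)\varepsilon_j=\sum_{i=0}^9\partial_jb_i(0)\,\varepsilon_i,
\qquad j=0,\dots,9 .
\]
For $j=0$ this is the definition of $\beta$. For $j\ge1$ it follows by
differentiating the first equation with respect to $u_j$ at $u=0$. Hence
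$\Div b(0)$ is the trace of $\beta-\alpha$ on $T$.

The terms of degree four in $\alpha P_0=\beta P_0$ show that the linear part of
$\alpha$ is $l_1x_1\partial_{x_1}+l_2x_2\partial_{x_2}$, with
$2(l_1+l_2)=\beta(0)$. The coefficients of $x_1^5$ and $x_2^5$ give
$5l_1=5l_2=\beta(0)$. So $l_1=l_2=\beta(0)=0$, and $\beta-\alpha$ raises the
order of every germ. It is therefore nilpotent on $T$, and $\Div b(0)=0$. Thus
$1\notin D$, and the claim follows from Proposition \ref{iso}.
\end{ex}

\end{document}
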